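\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[left=2cm,right=2cm,top=2cm,height=250mm]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Dx{\Delta_x}
\def\Nx{\nabla_x}
\def\Dt{\partial_t}
\def\eb{\varepsilon}
\def\E{\mathcal E}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\U{\mathcal U}
\def\X{\mathcal X}
\def\Div{\operatorname{div}}

\begin{document}
\title[The attractor of the quintic wave equation]{A direct construction of the smooth attractor for the damped quintic wave equation in a bounded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalantarov, Savostianov and Zelik proved that the damped quintic wave equation in a smooth bounded domain of $\R^3$ has a global attractor which is bounded in $H^2\times H^1$. A short proof of this theorem is given, under slightly weaker assumptions on the nonlinearity. Both the compactness and the smoothness are deduced from one estimate for the difference of two solutions, which is shown to apply after every time interval of small dissipation. Trajectory attractors, backward regularity and the energy method are not needed. The only deep result quoted is the linear Strichartz estimate.
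\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s0}
Let $\Omega\subset\R^3$ be a smooth bounded domain, $\gamma>0$ and $g\in L^2(\Omega)$. This paper deals with the problem
\begin{equation}\label{0.eq}
\begin{cases}
\Dt^2u+\gamma\Dt u-\Dx u+f(u)=g,\\
u\big|_{\partial\Omega}=0,\ \ \xi_u(0)=\xi_0,
\end{cases}
\end{equation}
where $\xi_u:=(u,\Dt u)$ takes values in the energy space
$$
\E:=H^1_0(\Omega)\times L^2(\Omega),\ \ \|\xi_u\|^2_\E:=\|\Nx u\|^2_{L^2}+\|\Dt u\|^2_{L^2}.
$$
The nonlinearity $f$ and its primitive $F$ satisfy, for some positive $K$, $C$ and $\kappa$,
\begin{equation}\label{0.f}
\begin{cases}
1.\ \ f\in C^1(\R),\ \ f(0)=0,\ \ -K\le f'(u)\le C(1+u^4),\\
2.\ \ F(u)\ge\kappa u^6-C,\ \ f(u)u-4F(u)\ge-C.
\end{cases}
\end{equation}

The quintic growth is critical. For $f(u)=u^5$, without damping and forcing, global solvability in $\R^3$ is due to Grillakis \cite{Gr} for smooth data and to Shatah and Struwe \cite{SS} for data of finite energy. Burq, Lebeau and Planchon \cite{BLP} extended it to bounded domains. The solutions lie in $L^4(0,T;L^{12}(\Omega))$ and are called {\it Shatah--Struwe} solutions. The proof does not bound this Strichartz norm in terms of the energy, and this is the main obstacle in the study of the long-time behavior. Such a bound is available in $\R^3$ and on the torus, but to our knowledge not in a general domain, see \cite{MSSZ,ZLZM}.

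Kalantarov, Savostianov and Zelik \cite{KSZ} constructed the attractor of \eqref{0.eq} without this bound. They include the Shatah--Struwe solutions in the class of weak limits of Galerkin approximations, where uniqueness is unknown, and take from \cite{Zel} three theorems on that class: the existence of a trajectory attractor, the smoothness of its trajectories near $t=-\infty$, and weak-strong uniqueness. They then propagate the smoothness forward in time, obtain compactness by the energy method of Ball \cite{Ball}, and prove the $H^2$-bound by a separate argument. The later treatments of the critical weakly damped problem in bounded domains that we know of follow this scheme or rely on its result, see \cite{SZ,ZLZM} and the recent account in \cite{LLN}.

Our aim is to prove their theorem directly, working only with Shatah--Struwe solutions in the energy space.

\begin{theorem}\label{Th0.main}
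Let $f$ satisfy \eqref{0.f} and let $g\in L^2(\Omega)$. Then the Shatah--Struwe solutions of \eqref{0.eq} define a semigroup $S(t)$ on $\E$. This semigroup has a global attractor $\A$ in $\E$, and $\A$ is bounded in
$$
\E_1:=[H^2(\Omega)\cap H^1_0(\Omega)]\times H^1_0(\Omega).
$$
\end{theorem}

In \cite[Theorem 1.1]{KSZ} the first line of \eqref{0.f} is replaced by the stronger conditions $f\in C^2$, $f(0)=0$, $|f''(u)|\le C(1+|u|^3)$ and $f'(u)\ge-K+\delta u^4$. So that theorem is contained in Theorem \ref{Th0.main}.

The proof has three steps. First, for a suitable fixed $T$, the map $S(T)$ is a contraction up to a compact term in a neighborhood of {\it any} compact set. Second, a solution which loses little energy during a time interval of length $T$ ends this interval in one fixed neighborhood of this kind. Third, the total loss of energy is bounded, so only boundedly many intervals are exceptional. These need no estimate, because finitely many applications of the continuous map $S(T)$ preserve convergence. This gives the asymptotic compactness. The first step, applied to the compact set $\A$ and to a solution and its time shift, then gives the bound in $\E_1$.

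The ingredients have a history. Contraction up to a compact term is the {\it quasi-stability} of Chueshov and Lasiecka, and its use for compactness and for regularity in time is theirs, as is the idea of proving it first near the equilibria of a gradient system, see \cite{CL1,CL2}. It was applied to strong solutions of quintic equations in \cite{YTZ,ZLZM}. The splitting of a solution into a bounded part and a part with small Strichartz norm is used in \cite{KSZ} on the attractor, once its compactness is known. The finiteness of the dissipation integral is also the basis of \cite{Zel,KSZ}, and extracting convergent sequences from intervals of small dissipation is a familiar argument of Palais--Smale type, see e.g. \cite{BRS}. Our contribution is to combine them so that quasi-stability becomes available {\it before} any attractor is constructed.

Section \ref{s1} collects the linear estimates and the multiplier identities. Section \ref{s2} proves the well-posedness and dissipativity of \eqref{0.eq}. These are known, and \cite{KSZ} refers to the method of \cite{BLP} for the global existence. We include a proof because \cite{BLP} treats only the model equation. A reader who accepts Theorem \ref{Th2.gwp} may go straight to Sections \ref{s3} and \ref{s4}, which contain the whole of the new argument.

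\section{Preliminaries: linear estimates and multiplier identities}\label{s1}
This section fixes the notation and the basic tools. We write $(\cdot,\cdot)$ for the inner product of $L^2=L^2(\Omega)$, and $\X_T$ for the Banach space with the norm
$$
\|v\|_{\X_T}:=\|\xi_v\|_{C([0,T],\E)}+\|v\|_{L^4(0,T;L^{12})}.
$$
Adding a constant to $F$, we assume from now on that $F(u)\ge\kappa u^6$.

\begin{proposition}\label{Prop1.lin}
For $\xi_0\in\E$ and $G\in L^1(0,T;L^2)$, the problem
\begin{equation}\label{1.lin}
\Dt^2v+\gamma\Dt v-\Dx v=G,\ \ v\big|_{\partial\Omega}=0,\ \ \xi_v(0)=\xi_0
\end{equation}
has a unique solution with $\xi_v\in L^\infty(0,T;\E)$. It belongs to $\X_T$ and, for $0\le t\le T$,
\begin{gather}
\|\xi_v(t)\|_\E\le C_0\Big(e^{-\beta t}\|\xi_0\|_\E+\int_0^te^{-\beta(t-s)}\|G(s)\|_{L^2}\,ds\Big),\label{1.en}\\
\|v\|_{\X_t}\le C_T\big(\|\xi_0\|_\E+\|G\|_{L^1(0,t;L^2)}\big),\label{1.str}
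\end{gather}
where $C_0>0$ and $\beta>0$ depend only on $\gamma$ and $\Omega$.
\end{proposition}

Everything here is classical (see \cite{Tem}) except the bound on the $L^4(L^{12})$-norm. For $\gamma=0$ this bound is the Strichartz estimate of Blair, Smith and Sogge \cite{BSS}. For $\gamma>0$ one moves $\gamma\Dt v$ to the right-hand side and estimates it by \eqref{1.en}.

For $M\ge0$ we denote the part of $|u|$ above the level $M$ by
$$
[u]_M:=\max\{|u|-M,0\}.
$$
Note that $|[u]_M-[v]_M|\le|u-v|$ and that $[u]_M$ decreases to zero as $M\to\infty$. Since $|u|\le M+[u]_M$, assumption \eqref{0.f} gives $|f(u)-f(v)|\le C(1+M^4+[u]_M^4+[v]_M^4)|u-v|$. By the H\"older inequality and the embedding $H^1_0\subset L^6$,
\begin{equation}\label{1.f}
\|f(u)-f(v)\|_{L^2}\le C_M\|u-v\|_{L^2}+C_*\big(\|[u]_M\|^4_{L^{12}}+\|[v]_M\|^4_{L^{12}}\big)\|\Nx(u-v)\|_{L^2},
\end{equation}
where $C_*$ is {\it independent of} $M$.

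\begin{definition}
A {\it Shatah--Struwe solution} on $[0,T]$ is a distributional solution $u$ of \eqref{0.eq} with $\xi_u\in L^\infty(0,T;\E)$ and $u\in L^4(0,T;L^{12})$. On a non-compact interval, this is required on every compact subinterval. Below, a solution of \eqref{0.eq} always means a Shatah--Struwe solution.
\end{definition}

For such $u$, estimate \eqref{1.f} with $v=0$ and $M=0$ shows that $f(u)\in L^1(0,T;L^2)$. Hence $u\in\X_T$ by Proposition \ref{Prop1.lin}. We set
$$
e:=\tfrac12|\Dt u|^2+\tfrac12|\Nx u|^2+F(u),\qquad h:=g-\gamma\Dt u.
$$

\begin{proposition}\label{Prop1.id}
Let $u$ be a solution. Let the functions $\varphi(t,x)$, $\chi(x)$ and the vector field $Y(x)$ be smooth up to the boundary, and let $Y$ be tangent to $\partial\Omega$. Then, in the time-integrated sense,
\begin{equation}\label{1.loc}
\frac d{dt}\int_\Omega\varphi e\,dx=\int_\Omega\big(e\,\Dt\varphi-\Dt u\,\Nx u\cdot\Nx\varphi+\varphi h\,\Dt u\big)\,dx
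\end{equation}
and
\begin{multline}\label{1.mor}
\frac d{dt}(\Dt u,Y\cdot\Nx u+\chi u)=(h,Y\cdot\Nx u+\chi u)+\int_\Omega\Big((e-|\Dt u|^2)\Div Y-\sum_{i,j}\partial_iY_j\,\partial_iu\,\partial_ju\\
+\chi\big(|\Dt u|^2-|\Nx u|^2-f(u)u\big)-u\,\Nx u\cdot\Nx\chi\Big)dx.
\end{multline}
\end{proposition}
\begin{proof}
Let $P_N$ be the orthoprojector onto the first $N$ Dirichlet eigenfunctions and put $G:=h-f(u)$. The function $u_N:=P_Nu$ is smooth in $x$ and solves $\Dt^2u_N-\Dx u_N=P_NG$. Multiply this equation by $\varphi\Dt u_N$, or by $Y\cdot\Nx u_N+\chi u_N$, and integrate by parts. No boundary terms appear, since $u_N$, $\Dt u_N$, $Y\cdot\Nx u_N$ and the normal component of $Y$ vanish on $\partial\Omega$. We may let $N\to\infty$, because $\xi_{u_N}\to\xi_u$ in $C([0,T],\E)$ and $P_NG\to G$ in $L^1(0,T;L^2)$. Finally, $F(u)\in C([0,T],L^1)$, and its derivatives $f(u)\Dt u$ and $f(u)\Nx u$ are integrable over $(0,T)\times\Omega$. One more integration by parts in the terms containing these derivatives gives both identities.
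\end{proof}

The choice $\varphi=1$ gives the energy equality
\begin{equation}\label{1.energy}
E(\xi_u(s))-E(\xi_u(t))=\gamma\int_s^t\|\Dt u(\tau)\|^2_{L^2}\,d\tau,\qquad E(\xi_u):=\int_\Omega e\,dx-(g,u).
\end{equation}
Moreover,
\begin{equation}\label{1.coer}
\tfrac14\|\xi\|^2_\E-C\le E(\xi)\le C(1+\|\xi\|_\E^6),
\end{equation}
so every solution stays bounded in $\E$ as long as it exists.

\section{Global well-posedness and dissipativity}\label{s2}
The purpose of this section is to prove Theorem \ref{Th2.gwp}, which is all that we need from it later. We begin with the local theory.

\begin{proposition}\label{Prop2.loc}
For every $\xi_0\in\E$, problem \eqref{0.eq} has a unique maximal solution $u$, defined on an interval $[0,T_*)$. If $T_*<\infty$, then $u\notin L^4(0,T_*;L^{12})$. Moreover, if $t\le T$ and the norms of two solutions $u$, $v$ in $L^4(0,t;L^{12})$ do not exceed $N$, then
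\begin{equation}\label{2.lip}
\|u-v\|_{\X_t}\le C_{N,T}\|\xi_u(0)-\xi_v(0)\|_\E.
\end{equation}
\end{proposition}
\begin{proof}
We use \eqref{1.f} with $M=0$. Together with \eqref{1.en} and the Gronwall inequality, it bounds $\xi_u-\xi_v$ in $C([0,t],\E)$ by the right-hand side of \eqref{2.lip}. The same bound follows for $f(u)-f(v)$ in $L^1(0,t;L^2)$, and \eqref{1.str} yields \eqref{2.lip}. In particular, solutions are unique.

Let $z$ and $\Psi(u)$ solve \eqref{1.lin} with $G=g$ and $G=g-f(u)$ respectively, and let $\tau\le1$. By \eqref{1.str} and \eqref{1.f}, the Lipschitz constant of $\Psi$ on the ball $\|u-z\|_{\X_\tau}\le\rho$ is at most $C\tau+C(\rho+\|z\|_{L^4(0,\tau;L^{12})})^4$, and $\|\Psi(z)-z\|_{\X_\tau}\le C\|f(z)\|_{L^1(0,\tau;L^2)}$. Choosing first $\rho$ and then $\tau$ small, we make these two quantities less than $1/2$ and $\rho/2$. Then $\Psi$ has a fixed point, which is a local solution.

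If $T_*<\infty$ and $u\in L^4(0,T_*;L^{12})$, then $f(u)\in L^1(0,T_*;L^2)$. So $\xi_u(t)$ has a limit in $\E$ as $t\to T_*$, and $u$ can be continued beyond $T_*$, contrary to its maximality.
\end{proof}

The next lemma is the non-concentration property of \cite{Gr,SS,BLP}, and its proof is their Morawetz argument. We use smooth cut-offs, as is usual for virial identities (see e.g. \cite{KM}), and a multiplier tangent to $\partial\Omega$. In this way no traces on the light cone or on the boundary occur.

\begin{lemma}\label{Lem2.nc}
Let $u$ be a solution on $[t_0,0)$, let $x_0\in\overline\Omega$, and put $\Omega_r:=\{x\in\Omega:\,|x-x_0|<r\}$. Then
$$
\lim_{r\to0}\ \sup_{-r\le t<0}\|u(t)\|_{L^6(\Omega_{2r})}=0.
$$
\end{lemma}
\begin{proof}
We take $x_0=0$. Recall that $\xi_u$ is bounded in $\E$. Hence $h$ is bounded in $L^2$, and $\|u(t)\|_{L^2(\Omega_r)}\le Cr$ by the H\"older inequality. Below, $o(1)$ denotes quantities which tend to zero as $r\to0$, uniformly in $t\in[-r,0)$.

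{\it Step 1: the energy outside the cone.} Put $\Lambda(t,r):=\int_{\Omega_r}e(t)\,dx$ and let $a\ge0$. Use \eqref{1.loc} with $\varphi=\theta(|x|+t)$, where $\theta\ge0$ is smooth, non-increasing and equal to $1$ on $(-\infty,a]$. The sum of the first two terms of the integrand is non-positive, since $|\Dt u||\Nx u|\le e$. Letting $\theta$ tend to the indicator function of $(-\infty,a]$, we get
$$
\Lambda(t,a+|t|)\le\Lambda(s,a+|s|)+C(t-s),\ \ t_0\le s\le t<0.
$$
The case $a=0$ shows that $\ell:=\lim_{t\to0}\Lambda(t,|t|)$ exists. The case $a=2r$ shows that $\Lambda(t,2r)\le\Lambda(s,2r+|s|)+C|s|$ for $s\le-r\le t<0$. Letting $r\to0$ and then $s\to0$, we find that $\Lambda(t,2r)\le\ell+o(1)$. Thus $\Lambda(t,2r)-\Lambda(t,|t|)=o(1)$. Since $\kappa u^6\le e$, the H\"older inequality now gives
\begin{equation}\label{2.ext}
\int_{\Omega_{2r}\setminus\Omega_{|t|}}\big(e+r^{-2}u^2\big)\,dx=o(1).
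\end{equation}

{\it Step 2: the Morawetz identity.} If $0\in\Omega$, put $Z(x):=x$. If $0\in\partial\Omega$, rotate the axes so that $\partial\Omega$ is given near $0$ by $x_3=\psi(x')$, where $x'=(x_1,x_2)$, $\psi(0)=0$ and $\nabla\psi(0)=0$, and put
$$
Z(x):=x+\big(0,\,0,\,x'\cdot\nabla\psi(x')-\psi(x')\big).
$$
In both cases $Z$ is tangent to $\partial\Omega$ in a neighborhood of $0$, and
$$
\Div Z=3,\quad Z=x+O(|x|^2),\quad \partial_iZ_j=\delta_{ij}+O(|x|).
$$
Fix a smooth function $\chi_0$ which equals $1$ for $|x|\le1$ and $0$ for $|x|\ge2$. For small $r$, we apply \eqref{1.mor} with $\chi(x):=\chi_0(x/r)$ and $Y:=\chi Z$, and denote
$$
I(t):=(\Dt u(t),Y\cdot\Nx u(t)+\chi u(t)).
$$
The term of \eqref{1.mor} containing $h$ is $O(r)$. On $\Omega_{2r}\setminus\Omega_r$, the integrand in \eqref{1.mor} is at most $C(1+e+r^{-2}u^2)$, so this region contributes at most $o(1)$ by \eqref{2.ext}. On $\Omega_r$, the integrand equals
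$$
-e-\big(f(u)u-4F(u)\big)+O(r)|\Nx u|^2\le-e+C+Cr|\Nx u|^2.
$$
Therefore $I'(t)\le-\Lambda(t,|t|)+o(1)=-\ell+o(1)$ on $[-r,0)$. Splitting the integral $I(t)$ at $|x|=|t|$ and using \eqref{2.ext}, we also have $|I(t)|\le C|t|+r\,o(1)$. Integration over $[-r,t]$, followed by the limit $t\to0$, gives
\begin{equation}\label{2.low}
r^{-1}I(-r)\ge\ell+o(1).
\end{equation}

{\it Step 3: an upper bound for $I(-r)$.} Every $v\in H^1(\R^3)$ satisfies
$$
\int_{\R^3}|x|^{-2}(x\cdot\Nx v+v)^2\,dx\le\int_{\R^3}|\Nx v|^2\,dx.
$$
Indeed, for $v\in C_0^\infty$ the left integrand is $|x|^{-2}(x\cdot\Nx v)^2+\Div(v^2x/|x|^2)$, and the general case follows by density. We apply this to $v=\chi u(-r)$, extended by zero. Using \eqref{2.ext} and $Z=x+O(|x|^2)$, we obtain at time $t=-r$
\begin{multline*}
r^{-1}I(-r)\le\frac12\int_{\Omega_r}\big(|\Dt u|^2+|x|^{-2}(x\cdot\Nx u+u)^2\big)\,dx+o(1)\\
\le\frac12\int_{\Omega_r}\big(|\Dt u|^2+|\Nx u|^2\big)\,dx+o(1)=\ell-\int_{\Omega_r}F(u(-r))\,dx+o(1).
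\end{multline*}
Comparison with \eqref{2.low} shows that $\int_{\Omega_{|t|}}F(u(t))\,dx\to0$ as $t\to0$. Together with \eqref{2.ext} and $F(u)\ge\kappa u^6$, this proves the lemma.
\end{proof}

\begin{theorem}\label{Th2.gwp}
Under the assumptions of Theorem \ref{Th0.main}, the following statements hold.

1. For every $\xi_0\in\E$, problem \eqref{0.eq} has a unique solution $u$ on $[0,\infty)$. Thus $S(t)\xi_0:=\xi_u(t)$ is a semigroup on $\E$.

2. For every $T>0$, the map $\xi_0\mapsto u$ is continuous from $\E$ to $\X_T$.

3. For large $R$, the set $\B:=\{\xi\in\E:\,E(\xi)\le R\}$ is bounded, positively invariant and absorbing. The latter means that, for every bounded $B\subset\E$, we have $S(t)B\subset\B$ for all large $t$.
\end{theorem}
\begin{proof}
1. Suppose that a maximal solution has a finite lifespan. Shift the time so that it lives on $[t_0,0)$, and extend it by zero outside $\Omega$. Let $\eb>0$. By Lemma \ref{Lem2.nc} and the compactness of $\overline\Omega$, there is $r>0$ such that $\|u(t)\|_{L^6(Q)}\le\eb$ for all cubes $Q$ of side $r$ and all $t\in[-r,0)$. For $s,t\in[-r,0)$, the difference $w:=u(t)-u(s)$ satisfies $\|w\|_{L^2}\le Cr$. As in \cite{Lions}, we tile $\R^3$ by such cubes and use the Sobolev inequality on each of them:
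$$
\|w\|^6_{L^6}\le(2\eb)^4\sum_Q\|w\|^2_{L^6(Q)}\le C\eb^4\big(\|\Nx w\|^2_{L^2}+r^{-2}\|w\|^2_{L^2}\big)\le C\eb^4,
$$
with $C$ independent of $\eb$ and $r$. Hence $u(t)$ converges in $L^6$ as $t\to0$. The set of all values $u(t)$ is therefore precompact in $L^6$, and $\delta_M:=\sup_t\|[u(t)]_M\|_{L^6}\to0$ as $M\to\infty$.

Since $|f(u)|\le C_M+C[u]_Mu^4$, estimate \eqref{1.str} shows that $y(t):=\|u\|_{L^4(s,t;L^{12})}$ satisfies
$$
y(t)\le A+C_M|s|+A\delta_My(t)^4,\ \ \max\{t_0,-1\}\le s\le t<0,
$$
where $A$ is independent of $M$, $s$ and $t$. Choose $M$ with $A\delta_M(A+2)^4<1$, and then $s$ with $C_M|s|\le1$. The continuous function $y$ vanishes at $t=s$ and cannot take the value $A+2$. So $u\in L^4(s,0;L^{12})$, which contradicts Proposition \ref{Prop2.loc}.

2. Fix a solution $u$ and put $N:=\|u\|_{L^4(0,T;L^{12})}+1$. If $v$ is a solution with $C_{N,T}\|\xi_u(0)-\xi_v(0)\|_\E<1$, then \eqref{2.lip} prevents the continuous function $t\mapsto\|u-v\|_{L^4(0,t;L^{12})}$ from reaching $1$ on $[0,T]$. Hence \eqref{2.lip} holds with $t=T$.

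3. By \eqref{1.energy} and \eqref{1.coer}, the set $\B$ is bounded and positively invariant. Let $\Phi:=E(\xi_u)+\alpha(u,\Dt u)$. From \eqref{1.energy} and \eqref{1.mor} with $Y=0$, $\chi=1$, we have
$$
\Phi'+\alpha\Phi=-\big(\gamma-\tfrac32\alpha\big)\|\Dt u\|^2_{L^2}-\tfrac\alpha2\|\Nx u\|^2_{L^2}-\alpha(\gamma-\alpha)(u,\Dt u)-\alpha\big(f(u)u-F(u),1\big).
$$
Here $f(u)u-F(u)\ge-C$. For small $\alpha>0$, the right-hand side is thus at most $C$, and $\Phi\ge\frac18\|\xi_u\|^2_\E-C$, with $C$ independent of $u$. Consequently $\|\xi_u(t)\|^2_\E\le8\Phi(0)e^{-\alpha t}+C$. So there is an absorbing ball, and $\B$ contains it if $R$ is large.
\end{proof}

\section{Quasi-stability and intervals of small dissipation}\label{s3}
We now prove the two lemmas on which the construction of the attractor rests. With the constants $C_0$, $\beta$ of \eqref{1.en} and $C_*$ of \eqref{1.f}, fix for the rest of the paper a time $T>0$ such that
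\begin{equation}\label{3.T}
C_0e^{2C_0C_*}e^{-\beta T}\le\tfrac12.
\end{equation}
For $M\ge0$, define
$$
\U_M:=\big\{\xi_0\in\E:\ \text{the solution $u$ of \eqref{0.eq} satisfies }\|[u]_M\|_{L^4(0,T;L^{12})}<1\big\}.
$$

\begin{lemma}\label{Lem3.qs}
The sets $\U_M$ increase with $M$, and every compact subset of $\E$ lies in one of them. If two solutions $u$ and $v$ start in $\U_M$, then
\begin{equation}\label{3.qs}
\|\xi_u(T)-\xi_v(T)\|_\E\le\tfrac12\|\xi_u(0)-\xi_v(0)\|_\E+L_M\|u-v\|_{C([0,T],L^2)},
\end{equation}
where $L_M$ is independent of $u$ and $v$.
\end{lemma}
\begin{proof}
The sets $\U_M$ increase because $[u]_M$ decreases. They are open by Theorem \ref{Th2.gwp}, and they cover $\E$ by dominated convergence. This proves the first assertion.

The difference $w:=u-v$ solves \eqref{1.lin} with $G=f(v)-f(u)$. By \eqref{1.en} and \eqref{1.f}, the function $y(t):=e^{\beta t}\|\xi_w(t)\|_\E$ satisfies
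$$
y(t)\le C_0y(0)+C_0C_MTe^{\beta T}\|w\|_{C([0,T],L^2)}+C_0C_*\int_0^tm(s)y(s)\,ds,\ \ 0\le t\le T,
$$
where $m:=\|[u]_M\|^4_{L^{12}}+\|[v]_M\|^4_{L^{12}}$. Since $\int_0^Tm(s)\,ds<2$, the Gronwall inequality gives
$$
y(T)\le C_0e^{2C_0C_*}\big(y(0)+C_MTe^{\beta T}\|w\|_{C([0,T],L^2)}\big).
$$
In view of \eqref{3.T}, this implies \eqref{3.qs}.
\end{proof}

We do not know whether the absorbing set $\B$ lies in a single $\U_M$. The next lemma is a sufficient substitute. Note first that the solutions which stay in $\B$ satisfy, with a common constant,
\begin{equation}\label{3.AA}
\|u(t)\|_{H^1_0}\le C,\qquad\|u(t)-u(s)\|_{L^2}\le C|t-s|.
\end{equation}
By the Arzel\`a--Ascoli theorem, on any compact time interval $J$ they form a precompact subset of $C(J,L^2)$.

\begin{lemma}\label{Lem3.ps}
There exist $\eta>0$ and $M\ge0$ such that
$$
\xi\in\B,\ \ E(\xi)-E(S(T)\xi)<\eta\quad\Longrightarrow\quad S(T)\xi\in\U_M.
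$$
\end{lemma}
\begin{proof}
Otherwise, by \eqref{1.energy}, there are solutions $u_n$ starting in $\B$ such that
\begin{equation}\label{3.contr}
\int_0^T\|\Dt u_n\|^2_{L^2}\,dt\to0\quad\text{and}\quad\xi_{u_n}(T)\notin\U_n.
\end{equation}
We pass to a subsequence which converges in $C([0,T],L^2)$. Let $w:=u_n-u_m$. All terms of the equation for $w$ lie in $C([0,T],H^{-1})$, so we may multiply it by $w$. As $f'\ge-K$, this gives
$$
\int_0^T\|\Nx w\|^2_{L^2}\,dt\le\int_0^T\big(\|\Dt w\|^2_{L^2}+K\|w\|^2_{L^2}\big)\,dt-\Big[(\Dt w,w)+\frac\gamma2\|w\|^2_{L^2}\Big]_0^T.
$$
The right-hand side tends to zero as $n,m\to\infty$, by \eqref{3.contr} and because $\Dt w$ is bounded in $C([0,T],L^2)$. Thus $\xi_{u_n}$ converges in $L^2(0,T;\E)$, and a further subsequence converges in $\E$ at some time $t\in(0,T)$. Since $S(T-t)$ is continuous, $\xi_{u_n}(T)$ converges along this subsequence too. By Lemma \ref{Lem3.qs}, a convergent sequence lies in one of the sets $\U_M$. This contradicts \eqref{3.contr}.
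\end{proof}

\section{Asymptotic compactness and smoothness of the attractor}\label{s4}
This last section completes the proof of Theorem \ref{Th0.main}. Recall that a {\it global attractor} is a compact set $\A\subset\E$ such that $S(t)\A=\A$ for $t\ge0$ and, for every bounded $B\subset\E$, each neighborhood of $\A$ contains $S(t)B$ for all large $t$. We use the standard existence criterion, see \cite{Lad,Tem}: a semigroup of continuous maps of a Banach space has a global attractor if it has a bounded absorbing set $\B$ and every sequence $S(t_n)\xi_n$ with $\xi_n\in\B$, $t_n\to\infty$ has a convergent subsequence.

\begin{theorem}\label{Th4.attr}
Under the assumptions of Theorem \ref{Th0.main}, the semigroup $S(t)$ has a global attractor $\A$ in $\E$.
\end{theorem}
\begin{proof}
By Theorem \ref{Th2.gwp}, only the last condition of the criterion remains to be checked. Given $\xi_n\in\B$ and $t_n\to\infty$, define the solutions $u_n$ on $[-t_n,0]$ by $\xi_{u_n}(t):=S(t+t_n)\xi_n$, and put
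$$
z_n^k:=\xi_{u_n}(-kT),\quad k=0,1,2,\dots
$$
For each $k$, these points of $\B$ are defined for all large $n$, and $z_n^k=S(T)z_n^{k+1}$. By \eqref{3.AA} and a diagonal argument, we pass to a subsequence such that, for every $k$, the functions $u_n$ converge in $C([-kT,0],L^2)$ and the limit $E_k:=\lim_{n\to\infty}E(z_n^k)$ exists.

Let $\eta$ and $M$ be as in Lemma \ref{Lem3.ps}. By \eqref{1.energy}, $E_0\le E_1\le\dots\le R$. So there is $k_0$ such that $E_{k+1}-E_k<\eta$ for all $k\ge k_0$. For each such $k$, Lemma \ref{Lem3.ps} shows that $z_n^k\in\U_M$ for all sufficiently large $n$ (depending on $k$). Put
$$
d_k:=\limsup_{n,m\to\infty}\|z_n^k-z_m^k\|_\E\le\operatorname{diam}\B.
$$
For a fixed $k\ge k_0$, apply \eqref{3.qs} to $u_n$ and $u_m$ on the interval $[-(k+1)T,-kT]$. The last term of \eqref{3.qs} tends to zero as $n,m\to\infty$, and therefore
$$
d_k\le\tfrac12d_{k+1},\quad k\ge k_0.
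$$
As the sequence $d_k$ is bounded, this forces $d_{k_0}=0$. Hence $z_n^{k_0}$ converges in $\E$. By the continuity of $S(k_0T)$, so does $S(t_n)\xi_n=S(k_0T)z_n^{k_0}$.
\end{proof}

The smoothness comes from the same estimate \eqref{3.qs}.

\begin{theorem}\label{Th4.reg}
The attractor $\A$ is bounded in $\E_1$.
\end{theorem}
\begin{proof}
Being compact and invariant, $\A$ lies in some $\U_M$ and in $\B$. For $\tau>0$, let
$$
D(\tau):=\sup_{\xi\in\A}\|S(\tau)\xi-\xi\|_\E<\infty.
$$
Apply \eqref{3.qs} to a solution $u$ starting in $\A$ and to its shift $v=u(\cdot+\tau)$. Since $S(T)\A=\A$, and $\|u-v\|_{C([0,T],L^2)}\le C\tau$ by \eqref{3.AA}, we get $D(\tau)\le\frac12D(\tau)+CL_M\tau$. Thus $D(\tau)\le L\tau$ with $L:=2CL_M$.

Now let $\xi_u(0)=(u_0,u_0')\in\A$. The quotients $\tau^{-1}(\xi_u(\tau)-\xi_u(0))$ have norm at most $L$ in $\E$. By the equation, $\xi_u\in C^1([0,\infty),L^2\times H^{-1})$, so as $\tau\to0$ they converge in $L^2\times H^{-1}$ to
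$$
\big(u_0',\ \Dx u_0-f(u_0)-\gamma u_0'+g\big).
$$
Hence this pair belongs to $\E$ and has norm at most $L$. In particular, $\|\Nx u_0'\|_{L^2}\le L$, and
$$
G:=-\Dx u_0+f_0(u_0),\quad\text{where } f_0(s):=f(s)+Ks,
$$
is bounded in $L^2$ uniformly on $\A$.

It remains to separate the two terms of $G$. We test $G$ with $\phi_k:=f_0(\max\{-k,\min\{u_0,k\}\})\in H^1_0$. Since $f_0$ is non-decreasing and $f_0(0)=0$, we have $(\Nx u_0,\Nx\phi_k)\ge0$ and $f_0(u_0)\phi_k\ge\phi_k^2$. Therefore $\|\phi_k\|^2_{L^2}\le(G,\phi_k)$, so $\|\phi_k\|_{L^2}\le\|G\|_{L^2}$. The Fatou lemma gives $\|f_0(u_0)\|_{L^2}\le\|G\|_{L^2}$ and, by the regularity of the Dirichlet Laplacian,
$$
\|u_0\|_{H^2}\le C\|\Dx u_0\|_{L^2}\le2C\|G\|_{L^2}.
$$
This proves Theorem \ref{Th4.reg}, and with it Theorem \ref{Th0.main}.
\end{proof}

\begin{remark}
Like the proof in \cite{KSZ}, this one depends on the Lyapunov function $E$, so it does not cover time-dependent forces. It also leaves open the bound for the Strichartz norm in terms of the energy which is conjectured in \cite{KSZ}: on the exceptional interval $[-k_0T,0]$ in the proof of Theorem \ref{Th4.attr}, only the continuity of the semigroup is used.
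\end{remark}

\end{document}
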